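\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathfrak X}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\title{Loop equations for the localization formula:\\ a short proof of the BKMP conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The BKMP conjecture, now a theorem, identifies the open and closed Gromov--Witten invariants of a smooth toric Calabi--Yau 3-fold with the invariants that the topological recursion attaches to its mirror curve. The known proofs expand both sides into graphs and then match the weights.

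We give a shorter proof, in which the invariants of the mirror curve are never expanded into graphs. Near large radius this curve consists of pairs of pants joined by cylinders. At most one family of differentials on the pants satisfies the loop equations and has matching Laurent coefficients across the cylinders. The recursion gives such a family by Cauchy's theorem. Localization gives one too, because gluing vertices along edges preserves the loop equations. The argument includes the disc and the annulus, and assumes no mirror theorem, not even for $\mathbb C^3$.
\end{abstract}

\section{Introduction}

Topological string theory attaches to a Calabi--Yau 3-fold $\X$ one amplitude for each genus $g$ and each number $n$ of boundaries. In the A-model these amplitudes are generating series of Gromov--Witten invariants. Mirror symmetry predicts that they can also be obtained by complex analysis on a mirror space, which for toric $\X$ reduces to an algebraic curve.

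\medskip
\noindent{\bf The topological vertex.}
For toric $\X$, localization \cite{GP,KL,DF} writes each amplitude as a sum over graphs whose vertices carry triple Hodge integrals. The topological vertex \cite{AKMV,LLLZ} evaluates this sum to all genera, one degree at a time.

\medskip
\noindent{\bf The remodeling method.}
Mari\~no \cite{Mar} and Bouchard, Klemm, Mari\~no and Pasquetti \cite{BKMP} proposed to obtain all degrees, one genus at a time, by running the topological recursion \cite{EO07} on the mirror curve. The case of $\mathbb C^3$ was settled in \cite{Chen,Zhou,BCMS,Zhu}. Two proofs of the general statement are known to us.

-- Eynard and Orantin \cite{EO15} start from a graph expansion of the recursion and from the case of $\mathbb C^3$. They deform the vertex weights by special geometry, decompose the Bergman kernel along the pairs of pants, and resum the vertices of valence one and two until the localization formula appears.

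-- Fang, Liu and Zong \cite{FLZ}, who also treat orbifolds, compare Givental's quantization formula with the graph expansion of \cite{DOSS}. To match the weights they use the genus zero mirror theorem, the disc mirror theorem, and an identification of $R$-matrices through oscillatory integrals. The recent extension to several branes \cite{FLYZ} follows the same plan.

\medskip
Here we prove the theorem of \cite{EO15}, stated below as Theorem \ref{main}, without a comparison of graph weights. The results that we quote are the Witten--Kontsevich theorem, Mumford's formula, the dilaton equation, the symmetry of the forms produced by the recursion, and Grauert's base change theorem.

\medskip
\noindent{\bf Sketch of the proof:}

-- We consider differentials on the pairs of pants which are power series in the moduli. We impose the {\bf loop equations} at the branchpoints, and {\bf matching conditions} between the two ends of each cylinder. At each order in the moduli, these conditions prescribe all the poles of a form on a sphere. So they have at most one solution (Proposition \ref{unique}).

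-- On the B-model side, the loop equations restate the recursion and the matching conditions are Cauchy's theorem. The mirror map is what makes the constant Laurent coefficient of $y\,dx$ match (Proposition \ref{Bside}).

-- On the A-model side, the matching conditions express the removal of one edge from a graph. The loop equations come from a {\bf sewing lemma}: a sum over graphs satisfies them as soon as its vertices do (Lemma \ref{sew}). We use this lemma twice, to pass from a point to $\mathbb C^3$ and then from $\mathbb C^3$ to $\X$.

-- The closed amplitudes follow by counting the Euler characteristic of a graph.

\medskip
\noindent{\bf Origin of the ideas.}
The closest earlier work is \cite{EO15}, from which we take the setting and the decomposition into pairs of pants. Viewing the vertex as the state of a free boson on a pair of pants goes back to \cite{AKMV,ADKMV}. The formulation of the recursion by local loop equations is that of \cite{BEO}. The sewing lemma is a version of a mechanism found in \cite{KO,Eyn,BS}; a single conifold node is treated by sewing in \cite{CCFZ}. The use of Euler's Beta integral together with Mumford's formula for $\mathbb C^3$ is due to Eynard \cite{Eyn}. The matching conditions resemble Givental's recursion on poles in genus zero \cite{Giv98}. Our formula for the mirror map uses the complex Ronkin function \cite{PR,RS}. What we believe to be new is the characterization in Proposition \ref{unique}, and its direct verification on the localization formula, unstable vertices included.

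\medskip
The plan is the following.
\begin{itemize}
\item Section 2 describes the toric data, the mirror curve and the mirror map.
\item Section 3 defines the A-model amplitudes.
\item Section 4 defines the B-model amplitudes, then states and proves the theorem.
\item Section 5 concludes, and the appendix contains the computation for one vertex.
\end{itemize}

\section{Reminder: toric geometry and the mirror curve}

\subsection{The toric graph and its framing}

As in \cite{EO15}, $\X$ is a smooth toric Calabi--Yau 3-fold obtained as a symplectic quotient of $\mathbb C^{r+3}$. Its fan is the cone over a triangulation of a convex lattice polygon $\Delta$ by triangles of area $1/2$. The lattice points $m\in\Delta$ label the toric divisors $D_m$. The triangles $\sigma$ label the fixed points, which are the vertices of the toric graph.

The map $\beta\mapsto(D_m\cdot\beta)_m$ identifies $H_2(\X,\mathbb Z)$ with the lattice of relations among the vectors $(m,1)$. A divisor $\sum\nu_mD_m$ is ample when the piecewise linear function with values $\nu_m$ is strictly convex, and such divisors exist.

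A {\em half-edge} $h$ is a triangle $\sigma$ together with one of its sides. When working with $h$, we number the corners $m_1,m_2,m_3$ of $\sigma$ counterclockwise, so that the side is $[m_2,m_3]$. We call $h$ {\em compact} if this side is interior to $\Delta$. The same side, seen from the other triangle $\sigma'=(m_1',m_3,m_2)$, is then a half-edge $h'$. The corresponding invariant curve $C_h$ has normal degrees $n_j=D_{m_j}\cdot C_h$, with
\begin{equation}\label{wall}
m_1+m_1'+n_2m_2+n_3m_3=0,\qquad n_2+n_3=-2 .
\end{equation}

A {\em framing} is a choice of oriented coordinates on $\mathbb Z^2$. As in \cite{EO15}, we assume that no side of a triangle is horizontal. For each triangle, define integers $w_i,\tilde w_i$ by
\[
(1,0)=\sum_i w_im_i,\qquad (0,1)=\sum_i\tilde w_im_i,\qquad \sum_i w_i=\sum_i\tilde w_i=0 .
\]
Then $w_1\tilde w_2-w_2\tilde w_1=1$, and cyclically. The $w_i$ are the tangent weights of the framing torus at $\sigma$, and none of them is zero. We put
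\[
e_\sigma=w_1w_2w_3,\qquad w_h=w_1,\qquad \rho_h=w_2/w_1 .
\]
By \eqref{wall}, $w_{h'}=-w_h$ and $\rho_{h'}=1+\rho_h+n_3$.

\subsection{The mirror curve and the mirror map}

For $m=(i,j)$ write $Z^m=X^iY^j$. The mirror curve $\C_q$ is the compactification of
\[
H(X,Y)=\sum_{m\in\Delta}H_mZ^m=0,\qquad (X,Y)\in(\mathbb C^*)^2,
\]
where $H_m=1$ at the corners of one fixed triangle. Its moduli are the monomials $q^\beta=\prod_mH_m^{D_m\cdot\beta}$. Choose a basis $L_1,\dots,L_r$ of $H^2(\X,\mathbb Z)$ made of ample classes, and coordinates $q=(q_1,\dots,q_r)$ such that $q^\beta=\prod_j q_j^{L_j\cdot\beta}$. The large radius point is $q=0$.

Let $m=\sum\lambda_im_i$, with $\sum\lambda_i=1$, be a lattice point of $\Delta$ outside $\sigma$. Then
\begin{equation}\label{convex}
H_mZ^m=q^\beta\prod_{i=1}^3(H_{m_i}Z^{m_i})^{\lambda_i}
\end{equation}
for some $\beta$, and strict convexity says that $L_j\cdot\beta>0$ for all $j$.

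\begin{definition}[Mirror map]
Let $\theta_m(q)$ be the mean value of $\log(H/H_mZ^m)$ over a torus $\{|X|,|Y|\text{ constant}\}$ on which $|H_mZ^m|$ exceeds the sum of the moduli of the other terms. Set
\[
\hat H_m=H_m\exp\theta_m,\qquad Q^\beta=\prod_m\hat H_m^{D_m\cdot\beta},\qquad U_m=\hat H_mZ^m .
\]
\end{definition}

The number $\theta_m$ is the constant term in the expansion of the logarithm, so it does not depend on the torus. Take a triangle with corner $m$, and the torus on which the terms of the other two corners are four times smaller. Then \eqref{convex} shows that $\theta_m$ is holomorphic near $q=0$ and vanishes there. Hence $Q^\beta=q^\beta(1+O(q))$, and the mirror map is invertible. For local $\mathbb P^2$ it is the familiar $Q=q\exp\big(3\sum_{d\ge1}\frac{(3d-1)!}{d!^3}(-q)^d\big)$. Lemma \ref{period} identifies it with the map defined by periods.

\subsection{Pants and cylinders}

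Fix a triangle $\sigma$ and write $U_i=U_{m_i}$. By \eqref{convex},
\begin{equation}\label{chart}
H=U_1+U_2+U_3+O(q),
\end{equation}
where $O(q)$ is a homogeneous Laurent polynomial in the $U_i$ whose coefficients are holomorphic in $q$ and vanish at $q=0$. In this chart we set
\[
x=\sum_i w_i\log U_i,\qquad y=\sum_i\tilde w_i\log U_i .
\]
They differ from $\log X$ and $\log Y$ by constants. For a half-edge $h$ of $\sigma$, and near $\mu_h=1$, put
\[
s=-U_1/U_3,\qquad \mu_h=-U_2/U_3,\qquad t_h=s\,\mu_h^{\rho_h}.
\]
The function $t_h$ is a $w_h$-th root of $\pm\exp x$. It is the open string coordinate, with the open mirror map included. The definitions give
\begin{equation}\label{ydx}
dx=w_h\frac{dt_h}{t_h},\qquad
y\,dx=\log\mu_h\,\frac{dt_h}{t_h}+(\text{affine function of }x)\,dx ,
\end{equation}
and, for compact $h$,
\begin{equation}\label{plumb}
\mu_h\mu_{h'}=1,\qquad t_ht_{h'}=Q_h:=(-1)^{n_3+1}Q^{C_h}.
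\end{equation}
For non-compact $h$ we set $Q_h=0$, and terms containing $h'$ are omitted. In all cases $Q_h$ vanishes at $q=0$.

Let $P_\sigma$ be the pair of pants $U_1+U_2+U_3=0$, that is, the $s$-sphere minus $0,1,\infty$. Its punctures are labelled by the half-edges of $\sigma$, and $t_h$ is a local coordinate at the puncture $h$. On $P_\sigma$,
\begin{equation}\label{dxdy}
dx=\frac{w_1+w_3s}{s(1-s)}\,ds,\qquad dy=\frac{\tilde w_1+\tilde w_3s}{s(1-s)}\,ds .
\end{equation}
So $dx$ has a single zero $a_\sigma$, which is simple, and $dy(a_\sigma)\ne0$. We write
\[
P^\circ=\bigsqcup_\sigma\,(P_\sigma\setminus\{a_\sigma\}).
\]
The following description of $\C_q$ is classical \cite{Mik}.

\begin{lemma}\label{atlas}
Let $\epsilon$ be small, and let $q$ be small in terms of $\epsilon$. Then $\C_q$ is the union of:
\begin{itemize}
\item for each $\sigma$, a small deformation of $P_\sigma$ with the three discs $|t_h|\le\epsilon/2$ removed;
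\item for each compact edge, the cylinder $\{t_ht_{h'}=Q_h,\ |t_h|,|t_{h'}|<2\epsilon\}$;
\item for each non-compact half-edge, the disc $|t_h|<2\epsilon$.
\end{itemize}
These pieces define a proper flat family of nodal curves near $q=0$. The zeros of $dx$ are simple, and there is exactly one near each $a_\sigma$ and no other.

Every compact subset of $P^\circ$ has, for small $q$, an embedding $\iota_q$ into $\C_q$ which preserves $x$, is holomorphic in $q$, and is the identity at $q=0$.
\end{lemma}

\begin{proof}
The implicit function theorem applied to \eqref{chart} gives the pants. It also gives $\iota_q$, since $x$ is a local coordinate on $P^\circ$.

For a cylinder, apply \eqref{convex} in $\sigma$ to the monomials with $\lambda_1\ge0$, and in $\sigma'$ to the others. Only non-negative powers of $t_h$ and $t_{h'}$ occur. Thus $H/U_3=1-\mu_h+O(t_h,t_{h'},q)$ is a holomorphic function of $(\mu_h,t_h,t_{h'},q)$ near $(1,0,0,0)$, and we can solve $H=0$ for $\mu_h$. Discs are treated in the same way, without $t_{h'}$.

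Different monomials dominate on different pieces, so the pieces meet only along the obvious collars and form a closed surface. On it, $X$ has degree $\sum\max(w_h,0)$, summed over the non-compact $h$. This is the height of $\Delta$, which is the degree of $H$ in $Y$. So the surface is all of $\C_q$. The claim about $dx$ follows from \eqref{dxdy} on the pants and from \eqref{ydx} elsewhere.
\end{proof}

Let $\A_h$ be the positively oriented circle $|t_h|=\epsilon$. For compact $h$, it is homologous in the cylinder to $-\A_{h'}$.

\begin{lemma}\label{period}
For every half-edge, $\displaystyle\oint_{\A_h}\log\mu_h\,\frac{dt_h}{t_h}=0$.
\end{lemma}

Equivalently, $\log\hat H_{m_3}-\log\hat H_{m_2}$ is the mean of $\log(-Z^{m_2-m_3})$ over $\A_h$ with respect to $dx$. This is the definition of the mirror map by periods used in \cite{EO15}.

\begin{proof}
Write $\mu=\mu_h$. For $|s|=\epsilon$ and $\frac12\le|\mu|\le2$ we have
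\[
H/U_3=1-s-\mu+O(q)=(1-\mu/\mu_0)\,G,
\]
where $\mu_0(s)$ and $G(s,\mu)$ are holomorphic and close to $1$. Therefore
\begin{align*}
\log(H/U_3)&=\log G+\log(1-\mu/\mu_0)&&\text{on }|\mu|=\tfrac12,\\
\log(H/U_2)&=\log G+\log(1-\mu_0/\mu)-\log\mu_0&&\text{on }|\mu|=2 .
\end{align*}
Average over $s$ and $\mu$. The left sides have mean zero by the definition of $U_m$. So do $\log(1-\mu/\mu_0)$ and $\log(1-\mu_0/\mu)$, while $\log G$ has the same mean on both tori. Hence $\oint\log\mu_0\,ds/s=0$. Finally, $\log\mu\,(dt_h/t_h-ds/s)=\rho_h\log\mu\,d\log\mu$ is exact.
\end{proof}

\section{A-model side}

\subsection{Vertex weights}

Let $\lambda_j$ be the Chern classes of the Hodge bundle on $\Mbar_{g,n}$. Put
\[
\Lambda_\sigma=\prod_{i=1}^3\Big(\sum_{j}(-1)^j\lambda_jw_i^{-j}\Big),\qquad
\gamma_h(k)=\frac1{(k-1)!}\prod_{j=1}^{k-1}(j+k\rho_h).
\]
For half-edges $h_i$ of $\sigma$ and integers $k_i\ge1$, the vertex weight is
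\begin{equation}\label{V}
V^\sigma_{g,n}(h_1,k_1;\dots;h_n,k_n)=e_\sigma^{\,g-1+n}\int_{\Mbar_{g,n}}\Lambda_\sigma\prod_{i=1}^n\frac{k_i\,\gamma_{h_i}(k_i)/w_{h_i}^2}{1-k_i\psi_i/w_{h_i}} .
\end{equation}
We use the usual conventions
\[
\int_{\Mbar_{0,1}}\frac1{1-u\psi}=\frac1{u^2},\qquad
\int_{\Mbar_{0,2}}\frac1{(1-u_1\psi_1)(1-u_2\psi_2)}=\frac1{u_1+u_2}.
\]
When $u_1+u_2=0$, the weight $V^\sigma_{0,2}$ is defined by continuity in the $w_i$. The appendix shows that the limit exists.

\subsection{Gromov--Witten invariants as sums over graphs}

Consider connected graphs $G$ with $n$ numbered legs, decorated as follows. Each vertex $v$ has a genus $g_v\ge0$ and a triangle $\sigma_v$. Each of its $n_v$ flags (legs included) has a label $(h,k)$, where $h$ is a half-edge of $\sigma_v$ and $k\ge1$. The two flags of an edge have labels $(h,k)$ and $(h',k)$. The genus of $G$ is $g=\sum_v g_v+b_1(G)$. No stability condition is imposed.

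As in \cite{EO15}, the localization formula serves as the definition of the invariants.

\begin{definition}
For $(g,n)\neq(0,0),(1,0)$, set
\begin{equation}\label{N}
N_{g,n}(h_1,k_1;\dots;h_n,k_n)=\sum_G\frac1{|\Aut G|}\prod_vV^{\sigma_v}_{g_v,n_v}\prod_{\rm edges}\frac{Q_h^k}{k},
\end{equation}
summed over the graphs of genus $g$ whose $i$-th leg has label $(h_i,k_i)$. The open amplitude of a brane on a non-compact half-edge $h$ is
\[
\mathcal W_{g,n}=\sum_{k_1,\dots,k_n\ge1}N_{g,n}(h,k_1;\dots;h,k_n)\prod_{i=1}^n t_h(z_i)^{k_i-1}dt_h(z_i).
\]
The closed amplitude is $N_{g,0}$, constant maps included.
\end{definition}

Each edge contributes a positive power of $q$, so \eqref{N} is a well defined power series.

\begin{remark}[Normalization]
Our signs are those of virtual localization \cite{GP}. There a vertex carries $e_\sigma^{g-1}\Lambda_\sigma$, a flag carries $e_\sigma/(w_h/k-\psi)$, and, with $u=w_1/k$, an edge carries
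\[
\frac{(-1)^kQ^{kC_h}}{k\,k!^2\,u^{2k}}\prod_{j=2,3}\frac{\Gamma(w_j/u-kn_j)}{u^{kn_j+1}\,\Gamma(w_j/u+1)}
=\frac{Q_h^k}{k}\,\frac{\gamma_h(k)}{w_h}\,\frac{\gamma_{h'}(k)}{w_{h'}} .
\]
The equality is Euler's reflection formula. Moving the last two factors to the vertices gives \eqref{N}.

In \cite{EO15} the factor $\gamma_h(k)/w_h$ is written with regularized Gamma functions. That expression differs from ours by a constant attached to the vertex, and by the $k$-th power of a constant which is absorbed in the origin of $x$. It leaves some branches of roots, hence some signs, unspecified.
\end{remark}

\section{B-model side}

\subsection{Invariants of the mirror curve and the BKMP conjecture}

Let $B$ be the Bergman kernel of $\C_q$, normalized to have zero period on every $\A_h$. These cycles span a Lagrangian subspace of the homology, so $B$ is well defined. Near a zero of $dx$, let $z\mapsto\bar z$ be the involution which preserves $x$. For any family of forms $\om_{g,n}$, and $I=\{z_2,\dots,z_n\}$, put
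\begin{equation}\label{T}
\T_g(z;I)=\om_{g-1,n+1}(z,\bar z,I)+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\om_{g_1,1+|I_1|}(z,I_1)\,\om_{g_2,1+|I_2|}(\bar z,I_2).
\end{equation}
Let $\T'_g$ be the same sum without the terms containing $\om_{0,1}$. The topological recursion \cite{EO07} starts from $\om_{0,1}=y\,dx$ and $\om_{0,2}=B$, and for $2g-2+n>0$ defines
\begin{equation}\label{TR}
\om_{g,n}(z_1,I)=\sum_{dx(a)=0}\Res_{z\to a}\ \frac12\Big(\int_{\bar z}^zB(z_1,\cdot)\Big)\,\frac{\T'_g(z;I)}{(y(z)-y(\bar z))\,dx(z)} .
\end{equation}
These forms are symmetric \cite{EO07}. By \eqref{TR} they have poles only at the zeros of $dx$, no residues, and zero periods on the $\A_h$. For $g\ge2$ one sets
\[
F_g=\frac1{2-2g}\sum_{dx(a)=0}\Res_{z\to a}\Phi\,\om_{g,1},\qquad d\Phi=\om_{0,1}.
\]

For $k\in\mathbb Z$, denote the Laurent coefficients of a 1-form $\alpha$ by
\[
\la\alpha\ra_{h,k}=\frac1{2\pi i}\oint_{\A_h}t_h^{-k}\,\alpha .
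\]
We make two conventions. When $\alpha=\om_{0,1}$, we drop the affine term in \eqref{ydx}. When several variables lie on the same $\A_h$, we use slightly different radii. For positive indices the order of these radii is irrelevant, because $dt\,dt'/(t-t')^2$ integrates to zero against $t^{-k}t'^{-k'}$ in either order.

\begin{theorem}[BKMP conjecture]\label{main}
The following identities of power series hold under the mirror map. For $g\ge0$, $n\ge1$, all half-edges $h_i$ and all $k_i\ge1$,
\[
\la\om_{g,n}\ra_{h_1,k_1;\dots;h_n,k_n}=(-1)^{g-1}N_{g,n}(h_1,k_1;\dots;h_n,k_n).
\]
For $g\ge2$, $F_g=(-1)^{g-1}N_{g,0}$.
\end{theorem}

In particular, at the puncture of a non-compact half-edge, the expansion of $\om_{g,n}$ is $(-1)^{g-1}\mathcal W_{g,n}$, once the affine term is removed from $\om_{0,1}$ and $dt\,dt'/(t-t')^2$ from $\om_{0,2}$. The overall sign is the substitution $g_s\to ig_s$ of the string coupling. It depends on conventions and is not displayed in \cite{EO15}; compare \cite{FLZ}.

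\subsection{Loop equations and matching conditions}

Let $B^0$ be $ds\,ds'/(s-s')^2$ on each $P_\sigma\times P_\sigma$, and zero between different pants. On $P^\circ$, the coefficients $\la\cdot\ra_{h,k}$ are computed on a circle around the puncture which is small enough to exclude the other variables.

\begin{definition}\label{adm}
Let $(\om_{g,n})_{g\ge0,n\ge1}$ be such that $\om_{0,1}-y\,dx$, $\om_{0,2}-B^0$ and all the other $\om_{g,n}$ are formal power series in $q$, whose coefficients are symmetric holomorphic forms on $(P^\circ)^n$. Suppose that the first two series have no constant term. The family is {\em admissible} if the following hold at each order in $q$.

{\bf (L)} {\em Loop equations.} The functions
\[
\frac{\om_{g,n}(z,I)+\om_{g,n}(\bar z,I)}{dx(z)}\qquad\text{and}\qquad\frac{\T_g(z;I)}{dx(z)^2}
\]
extend holomorphically to $z=a_\sigma$, for every $\sigma$.

{\bf (M)} {\em Matching conditions.} For every $h$ and every $k\ge1$,
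\[
\la\om_{g,n}(\cdot,I)\ra_{h,0}=0,\qquad
\la\om_{g,n}(\cdot,I)\ra_{h,-k}=-Q_h^k\,\la\om_{g,n}(\cdot,I)\ra_{h',k}.
\]
\end{definition}

\begin{proposition}\label{unique}
There is at most one admissible family.
\end{proposition}

\begin{proof}
Suppose that two admissible families differ. Take the lowest total degree in $q$ at which they do. Among the $(g,n)$ which differ in that degree, take one with $2g+n$ minimal. Let $f(z)\,dx(z)$ be the coefficient of a monomial of that degree in the difference of the two $\om_{g,n}(z,I)$, with $I$ fixed. It is holomorphic on $P^\circ$.

Since $Q_h$ vanishes at $q=0$, the right sides of (M) involve only lower degrees. So $f\,dx$ is holomorphic at the punctures.

In $\T_g(z;I)$, every form other than $\om_{g,n}$ has a smaller value of $2g+n$, and $\om_{g,n}$ occurs only multiplied by $\om_{0,1}=y\,dx+O(q)$. Write $\bar f=f(\bar z)$ and $\bar y=y(\bar z)$. Subtracting the equations (L) of the two families shows that $f+\bar f$ and $y\bar f+\bar yf$ are holomorphic at $a_\sigma$. This includes the case $(g,n)=(0,1)$, where the degree is positive and the product $\om_{0,1}\om_{0,1}$ linearizes. Hence
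\[
(y-\bar y)f=y\,(f+\bar f)-(y\bar f+\bar yf)
\]
is holomorphic at $a_\sigma$. Both $y-\bar y$ and $dx$ have a simple zero there, so $f\,dx$ is holomorphic at $a_\sigma$.

Thus $f\,dx$ is a holomorphic form on a union of spheres, and it vanishes. This is a contradiction.
\end{proof}

\subsection{The recursion gives an admissible family}

\begin{proposition}\label{Bside}
The forms $\iota_q^*\om_{g,n}$ are holomorphic in $q$ near $q=0$, and their Taylor series form an admissible family $\om^B$.
\end{proposition}

\begin{proof}
{\em Dependence on $q$.} For $\om_{0,1}$ this is Lemma \ref{atlas}. For $B$ it is a standard fact \cite{Fay}, which can be seen as follows.

Let $\mathfrak g$ be the genus, $K$ the dualizing sheaf, and $z'$ a point in a compact subset of $P^\circ$, viewed in $\C_q$ through $\iota_q$. The curves of the family are connected, so $H^1(\C_q,K(2z'))=0$. By Grauert's theorem, the spaces $H^0(\C_q,K(2z'))$ then form a holomorphic bundle of rank $\mathfrak g+1$ in $(q,z')$.

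Consider the $\mathfrak g+1$ linear forms given by the coefficient of the double pole, and by the periods on $\A_h$ for the edges outside a spanning tree. At $q=0$, a section killed by these forms has no pole at $z'$ and no residue at any node, so it is zero. The forms are therefore independent for small $q$. They determine $B(\cdot,z')$, which is thus holomorphic in $(q,z')$ and equals $B^0$ at $q=0$.

For the other $\om_{g,n}$, write each residue in \eqref{TR} as an integral over a fixed small circle around $a_\sigma$, and use induction. The involution on this circle does not depend on $q$, since $\iota_q$ preserves $x$.

{\em Condition} (L). We first check it on $\C_q$, at the zero $a$ of $dx$ near $a_\sigma$. A holomorphic 1-form which is invariant under $z\mapsto\bar z$ is divisible by $dx$. This settles the cases $(0,1)$ and $(0,2)$.

In the other cases, $\vartheta=\T'_g/((y-\bar y)dx)$ is anti-invariant, and \eqref{TR} says that $\om_{g,n}(z,I)-\vartheta(z)$ is holomorphic at $a$. This gives the first equation. Writing $\om=\om_{g,n}(z,I)$ and $\bar\om=\om_{g,n}(\bar z,I)$, the second follows from
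\[
\T_g=(y-\bar y)\,dx\,(\vartheta-\om)+y\,dx\,(\om+\bar\om).
\]
So the two functions in (L) are holomorphic functions of $x$ on a disc independent of $q$. The same then holds for their Taylor coefficients in $q$.

{\em Condition} (M). Choose $\epsilon$ so small that the points of $I$ lie outside the cylinders and discs. Then $\om_{g,n}(\cdot,I)$ is holomorphic on these pieces. For $(0,1)$ we mean the form $\log\mu_h\,dt_h/t_h$, which by \eqref{plumb} is the same when computed from $h$ or from $h'$. The relation for $k\ge1$ is Cauchy's theorem together with $t_h=Q_h/t_{h'}$. The relation for $k=0$ is the vanishing of the periods on $\A_h$, which for $\om_{0,1}$ is Lemma \ref{period}.
\end{proof}

\subsection{Sewing preserves the loop equations}

Let $(\om_{g,n})$ be a family of symmetric forms. Let $L$ be a linear functional and $E$ a symmetric bilinear functional on 1-forms, both given by integrals over contours which avoid a neighbourhood of the branchpoints.

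Consider connected graphs of genus $g$, with a genus $g_v$ at each vertex, $n$ numbered legs, and any number of unnumbered legs called {\em leaves}. Put $\om_{g_v,n_v}$ at the vertex $v$, with one variable for each flag. Apply $E$ to the two variables of each edge and $L$ to the variable of each leaf, and divide by the number of automorphisms. Let $\tilde\om_{g,n}$ be the sum over all graphs.

Each integration uses its own slightly displaced copy of the contour. In both applications below, the result does not depend on the displacements, and the sum is finite at each order in $q$.

\begin{lemma}\label{sew}
If $(\om_{g,n})$ satisfies {\rm(L)}, then so does $(\tilde\om_{g,n})$.
\end{lemma}

\begin{proof}
The first equation follows by applying (L) at the vertex which carries the leg $z$.

The graphs contributing to $\tilde\T_g(z;I)$ are those which become connected of genus $g$ when the legs $z$ and $\bar z$ are joined into an edge. Contract this edge; if it is a loop, raise the genus of its vertex by one. We obtain a connected graph of genus $g$ with legs $I$ and one marked vertex $v$.

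The ways to undo the contraction are the following. Either the genus of $v$ is lowered by one, or $v$ is split into an ordered pair of vertices which share its genus and its flags. These are exactly the terms of \eqref{T}. To account for automorphisms, number and orient the edges and number the leaves. The correspondence is then a bijection, and both sides are divided by the same number of labellings.

Hence $\tilde\T_g(z;I)$ is the sum over graphs with a marked vertex $v$, in which $v$ carries $\T_{g_v}(z;\text{flags of }v)$ and nothing else depends on $z$. After division by $dx(z)^2$, every term is holomorphic at the branchpoint.
\end{proof}

\subsection{The vertex}

On $P_\sigma$ put $\partial=d/dx$ and
\begin{equation}\label{xi}
\xi=\frac{\tilde w_3}{w_3}-\partial y=-\frac1{w_3(w_1+w_3s)} .
\end{equation}
Renumbering the corners cyclically changes $\xi$ only by a constant. Define $\om^\sigma_{0,1}=y\,dx$, $\om^\sigma_{0,2}=B^0$ and, for $2g-2+n>0$ and $n\ge0$,
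\begin{equation}\label{vertexforms}
\om^\sigma_{g,n}=(-e_\sigma)^{g-1}\sum_{d_1,\dots,d_n}\Big(\int_{\Mbar_{g,n}}\Lambda_\sigma\prod_i\psi_i^{d_i}\Big)\prod_{i=1}^ne_\sigma\,d(\partial^{d_i}\xi)(z_i).
\end{equation}
The forms \eqref{vertexforms} are rational, with poles only at $a_\sigma$. Let $\Phi^0$ be a primitive of $y\,dx$ near $a_\sigma$.

\begin{proposition}\label{vertex}
\begin{enumerate}
\item[\rm(a)] For $k_i\ge1$, $\la\om^\sigma_{g,n}\ra_{h_1,k_1;\dots;h_n,k_n}=(-1)^{g-1}V^\sigma_{g,n}(h_1,k_1;\dots;h_n,k_n)$.
\item[\rm(b)] The forms $\om^\sigma_{g,n}$ satisfy {\rm(L)}.
\item[\rm(c)] $\Res_{z\to a_\sigma}\Phi^0(z)\,\om^\sigma_{g,n+1}(z,\cdot)=(2-2g-n)\,\om^\sigma_{g,n}$ if $2g-2+n>0$ or $(g,n)=(0,2)$. For $(g,n)=(0,1)$ the residue is zero.
\end{enumerate}
\end{proposition}

Part (a) is Lagrange inversion, (b) is Lemma \ref{sew} applied to the Witten--Kontsevich theorem, and (c) is the dilaton equation. The full proof is in the appendix.

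\subsection{Localization gives an admissible family}

Let $\om^0_{g,n}$ be $\om^\sigma_{g,n}$ when all variables lie in the same $P_\sigma$, and zero otherwise. Let $\om^A$ be the family obtained from $\om^0$ by sewing, with
\begin{equation}\label{E}
L=0,\qquad E(\alpha\otimes\beta)=-\sum_h\sum_{k\ge1}\frac{Q_h^k}{k}\,\la\alpha\ra_{h,k}\la\beta\ra_{h',k}.
\end{equation}
The graphs are those of \eqref{N}. Each vertex has an additional sign $(-1)^{g_v-1}$, by Proposition \ref{vertex}(a), and each edge an additional sign $-1$. Since $g-1=\sum_v(g_v-1)+\#\text{edges}$, we get
\begin{equation}\label{AN}
\la\om^A_{g,n}\ra_{h_1,k_1;\dots;h_n,k_n}=(-1)^{g-1}N_{g,n}(h_1,k_1;\dots;h_n,k_n)\qquad(k_i\ge1).
\end{equation}

\begin{proposition}\label{Aside}
The family $\om^A$ is admissible.
\end{proposition}

\begin{proof}
The graphs without edges give $\om^0$. All the others vanish at $q=0$ and give rational forms which are holomorphic on $(P^\circ)^n$. Condition (L) follows from Proposition \ref{vertex}(b) and Lemma \ref{sew}.

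For (M), look at the vertex carrying the leg $z$. Its weight is holomorphic as $z$ tends to the puncture $h$, with one exception. (For a vertex of type $(0,1)$, recall that the affine term is dropped and that $\log\mu_h$ vanishes at the puncture.) The exception is a vertex of type $(0,2)$ whose other flag belongs to an edge and has label $(h,k)$. Its weight $\la B^0(z,\cdot)\ra_{h,k}$ has principal part $k\,t_h^{-k}\,dt_h/t_h$.

Delete this vertex and this edge. What remains is an arbitrary graph of type $(g,n)$ whose first leg has label $(h',k)$, and the automorphism group is unchanged. Therefore
\[
\la\om^A_{g,n}(\cdot,I)\ra_{h,-k}=k\cdot\Big(-\frac{Q_h^k}k\Big)\la\om^A_{g,n}(\cdot,I)\ra_{h',k}.
\]
No term has a residue at $h$, so the relation for $k=0$ holds as well.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{unique}, \ref{Bside} and \ref{Aside} give $\om^A=\om^B$. By \eqref{AN}, this is the theorem for $n\ge1$. We write $\om$ for this common family.

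Now let $g\ge2$, and let $S=(-1)^{g-1}N_{g,0}$. This is the sewing sum over graphs of genus $g$ without legs. Let $S_1$ be the same sum with each graph counted as many times as it has vertices of type $(0,1)$.

By (M), the form $\om_{0,1}-y\,dx$ has no residue at the three punctures of $P_\sigma$, hence none at $a_\sigma$. So it equals $d\varphi$, with $\varphi$ rational at each order in $q$. Expanding the definition of $F_g$ on fixed circles gives
\begin{equation}\label{Fsplit}
(2-2g)F_g=\sum_\sigma\Res_{a_\sigma}\Phi^0\om_{g,1}+\sum_\sigma\Res_{a_\sigma}\varphi\,\om_{g,1}.
\end{equation}

A graph with one leg is a graph without legs with one marked vertex $v$. By Proposition \ref{vertex}(c), the first residue multiplies the weight of that graph by $2-2g_v-n_v$, except that a vertex of type $(0,1)$ gives $0$ instead of $1$. Since $\sum_v(2-2g_v-n_v)=2-2g$, the first term of \eqref{Fsplit} is $(2-2g)S-S_1$.

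To compute the second term, set
\[
\Omega(\alpha)=\sum_h\sum_{k\ne0}\frac1k\,\la\alpha\ra_{h,k}\,\la\om_{g,1}\ra_{h,-k}.
\]
We evaluate it on the three forms in $\om_{0,1}=\om^0_{0,1}+d\varphi$.
\begin{itemize}
\item $\Omega(\om_{0,1})=0$. Indeed, by (M) the terms $(h,k)$ and $(h',-k)$ cancel, and the non-compact half-edges contribute nothing.
\item $\Omega(\om^0_{0,1})=E(\om^0_{0,1}\otimes\om_{g,1})$, by (M) and \eqref{E}. This attaches one marked vertex of type $(0,1)$ to a graph, so it equals $S_1$.
\item $\Omega(d\varphi)=\sum_h\Res_h\varphi\,\om_{g,1}=-\sum_\sigma\Res_{a_\sigma}\varphi\,\om_{g,1}$, by the residue theorem.
\end{itemize}
So the second term of \eqref{Fsplit} is $S_1$, and $F_g=S$.
\end{proof}

\section{Conclusion}

The localization formula and the topological recursion solve the same local conditions on the pairs of pants, and these conditions have only one solution. The disc amplitude is the case $(g,n)=(0,1)$ of the argument, so the mirror theorem for discs is a consequence rather than an input.

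The boundaries may lie on different branes, on compact or non-compact edges. On a compact edge, the negative powers of $t_h$ are given through (M) by the half-edge $h'$. Proposition \ref{Bside} also shows that the series $N_{g,n}$ converge near $q=0$.

Like the theorem of \cite{EO15}, our statement concerns smooth $\X$ and leaves out $F_0$ and $F_1$. For these two free energies, and for orbifolds, we refer to \cite{FLZ}.

\appendix
\section{The vertex: proof of Proposition \ref{vertex}}

We fix $\sigma$ and write $e=e_\sigma$ and $a=a_\sigma$. The $w_i$ may be any non-zero complex numbers with sum zero. A prime refers to a second point.

By \eqref{dxdy} and \eqref{xi}, $\partial s$ is the sum of an affine function of $s$ and of $-\frac{w_1w_2}{w_3}\xi$. Therefore
\begin{equation}\label{key}
(\partial+\partial')\log(s-s')=\frac{\partial s-\partial's'}{s-s'}=\text{const}-e\,\xi\xi' .
\end{equation}

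\subsection{Expansions at the punctures}

Near the puncture $h$ we have $\mu_h=1-s$ and $t_h=s(1-s)^{\rho_h}$. Lagrange inversion gives
\[
\log\mu_h=-\sum_{k\ge1}\frac{\gamma_h(k)}k\,t_h^k .
\]
By \eqref{ydx}, this is (a) for $(0,1)$. Since $\partial t_h^k=(k/w_h)t_h^k$, it also gives
\[
\la d(\partial^d\xi)\ra_{h,k}=\frac{k\,\gamma_h(k)}{w_h^2}\Big(\frac k{w_h}\Big)^d ,
\]
which is (a) for $2g-2+n>0$.

Next, differentiating \eqref{key} gives $(\partial+\partial')(B^0/dx\,dx')=-e\,\partial\xi\,\partial'\xi'$. Taking coefficients,
\[
\Big(\frac{k_1}{w_{h_1}}+\frac{k_2}{w_{h_2}}\Big)\la B^0\ra_{h_1,k_1;h_2,k_2}=-e\,\la d\xi\ra_{h_1,k_1}\la d\xi\ra_{h_2,k_2}.
\]
This is (a) for $(0,2)$ and generic $w_i$. The coefficients of $B^0$ are continuous in the $w_i$, so the limit defining $V^\sigma_{0,2}$ exists and (a) holds in all cases.

\subsection{Loop equations}

Near $a$, write $x=x(a)+\zeta^2/2$, so that the involution is $\zeta\mapsto-\zeta$. Let $\phi=c/\zeta$ be the polar part of $\xi$. From \eqref{dxdy} and \eqref{xi} one finds $ec^2=1$. We use two classical results.

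\medskip
\noindent{\bf Witten--Kontsevich theorem} \cite{Kon,DVV}. {\em The following forms satisfy {\rm(L)}: $\om^{\rm Ai}_{0,1}=-c\zeta\,dx$, $\om^{\rm Ai}_{0,2}=d\zeta\,d\zeta'/(\zeta-\zeta')^2$, and}
\[
\om^{\rm Ai}_{g,n}=c^{2-2g-n}\sum_{d}\Big(\int_{\Mbar_{g,n}}\prod_i\psi_i^{d_i}\Big)\prod_i\frac{(2d_i+1)!!\,d\zeta_i}{\zeta_i^{2d_i+2}} .
\]
The first equation in (L) holds by parity, and the vanishing of the coefficient of $\zeta^{-2k-4}$ in the second is the Virasoro constraint $L_k$, $k\ge-1$. Since $\sum d_i=3g-3+n$, we can rewrite these forms as
\begin{equation}\label{Airy}
\om^{\rm Ai}_{g,n}=(-e)^{g-1}\sum_d\Big(\int_{\Mbar_{g,n}}\prod_i\psi_i^{d_i}\Big)\prod_ie\,d(\partial^{d_i}\phi)(z_i).
\end{equation}

\noindent{\bf Mumford's formula} \cite{Mum}, in exponentiated form \cite{FP,Giv01}. {\em With $B_{2l}$ the Bernoulli numbers, let}
\[
R(\psi)=\sum_jR_j\psi^j=\exp\sum_{l\ge1}\frac{B_{2l}}{2l(2l-1)}\big(w_1^{1-2l}+w_2^{1-2l}+w_3^{1-2l}\big)\psi^{2l-1}.
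\]
{\em Then $\int_{\Mbar_{g,n}}\Lambda_\sigma\prod\psi_i^{d_i}$ is a sum over connected stable graphs of genus $g$, with $n$ legs and any number of leaves. Each graph contributes $1/|\Aut|$ times an integral over $\prod_v\Mbar_{g_v,n_v}$, with the insertions}
\begin{equation}\label{Mum}
\psi^{d_i}R(\psi)\ \text{ on leg }i,\qquad \psi(1-R(\psi))\ \text{ on a leaf},\qquad \frac{1-R(\psi)R(\psi')}{\psi+\psi'}\ \text{ on an edge}.
\end{equation}

\medskip
\noindent{\em Step 1: the odd part of $\xi$.}
The operator $\partial$ is invertible on odd Laurent series in $\zeta$. Put $J=-\partial^{-1}$. Every odd series with at most a simple pole is $f(J)\phi$ for a unique power series $f$. Since $e\Res\phi\,(J^j\phi)\,dx=\delta_{j,0}$, integration by parts gives
\begin{equation}\label{pair}
e\Res_{\zeta\to0}\,(\partial^d\phi)\,(f(J)\phi)\,dx=[\psi^d]f(\psi).
\end{equation}
Even series pair to zero with $\partial^d\phi$. We claim that
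\begin{equation}\label{odd}
\xi^{\rm odd}=R(J)\phi .
\end{equation}

Write $\xi^{\rm odd}=f(J)\phi$, with $f(0)=1$. The coefficients of $f$ are rational in the $w_i$, so we may assume $w_1,w_2<0$. Up to a constant, $x=w_1\log s+w_2\log(1-s)$. On the interval $(0,1)$ this function has a single minimum, at $a$, and tends to $+\infty$ at both ends. Laplace's method gives, as $u\to+\infty$,
\[
\int_{s=0}^1\exp\big(-u(x-x(a))\big)\,\xi\,dx\sim\text{const}\cdot u^{-1/2}f(-1/u).
\]
But $\xi\,dx=-ds/(w_3s(1-s))$, so the integral equals
\[
-\frac{\exp(ux(a))}{w_3}\,\frac{\Gamma(-uw_1)\Gamma(-uw_2)}{\Gamma(uw_3)}\sim\text{const}\cdot u^{-1/2}R(-1/u)
\]
by Stirling's series. Hence $f=R$.

\medskip
\noindent{\em Step 2: sewing.}
Define holomorphic functions near $a$ by $d\Psi=(y+c\zeta)\,dx$ and $\Theta=\log\frac{s-s'}{\zeta-\zeta'}$. Apply Lemma \ref{sew} to $\om^{\rm Ai}$, with
\[
L(\alpha)=\frac1{2\pi i}\oint\Psi\,\alpha,\qquad E(\alpha\otimes\beta)=\frac1{(2\pi i)^2}\oint\!\oint\Theta\,\alpha\,\beta .
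\]
The contours are small circles around $a$, and the free variables lie inside them. We show that the resulting family $\tilde\om$ is $\om^\sigma$.

By Cauchy's theorem, a vertex of type $(0,1)$ or $(0,2)$ gives zero unless it carries a numbered leg. At the stable vertices, each flag carries a form $e\,d(\partial^d\phi)$, paired with $\psi^d$ as in \eqref{Airy}. There are three kinds of such flags.

{\em Leaves.} By \eqref{xi} and \eqref{odd}, $(\partial^2\Psi)^{\rm odd}=(1-R(J))\phi$. So $(\partial\Psi)^{\rm odd}=-J(1-R(J))\phi$. Integrating by parts and using \eqref{pair},
\[
L\big(e\,d(\partial^d\phi)\big)=[\psi^d]\ \psi(1-R(\psi)).
\]

{\em Edges.} We have $(\partial+\partial')\log(\zeta-\zeta')=-e\,\phi\phi'$. By \eqref{key} and \eqref{odd}, the part $\Theta^{\rm odd}$ of $\Theta$ which is odd in both variables satisfies
\[
(\partial+\partial')\Theta^{\rm odd}=e\,\big(1-R(J)R(J')\big)\phi\phi'.
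\]
Since $\partial+\partial'=-(J+J')\partial\partial'$, two integrations by parts and \eqref{pair} give
\[
E\big(e\,d(\partial^d\phi)\otimes e\,d(\partial^{d'}\phi)\big)=-e\,[\psi^d\psi'^{d'}]\ \frac{1-R(\psi)R(\psi')}{\psi+\psi'} .
\]

{\em Legs.} A leg is attached to a stable vertex either directly, or through one vertex of type $(0,2)$ and one edge. The two cases add up to
\[
e\Res_{z'\to a}\big(d_z\log(\zeta-\zeta')+d_z\Theta\big)\,d(\partial^d\phi)(z')
=e\Res_{z'\to a}\frac{ds}{s-s'}\,d(\partial^d\phi)(z').
\]
This is the rational form whose only pole is at $a$, with the same principal part as $e\,d(\partial^d\phi)$. It equals $e\,d\eta_d$, where
\[
\eta_d=\sum_{j\le d}R_j\,\partial^{d-j}\xi .
\]
Indeed, the even part of $\eta_d$ is holomorphic at $a$, and by \eqref{odd} its odd part has the same principal part as $\partial^dR(-J)R(J)\phi=\partial^d\phi$. Note that $\sum_d\psi^d\eta_d=R(\psi)\sum_d\psi^d\partial^d\xi$.

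\medskip
Leaves carry $\psi^2$ or higher powers. For dimension reasons the sum over graphs is therefore finite, and stable vertices do not contribute to $\tilde\om_{0,1}$ or $\tilde\om_{0,2}$. Thus
\[
\tilde\om_{0,1}=\om^{\rm Ai}_{0,1}+d\Psi=y\,dx,\qquad \tilde\om_{0,2}=\om^{\rm Ai}_{0,2}+d\,d'\Theta=B^0 .
\]
For $2g-2+n>0$, the three insertions found above are those of \eqref{Mum}. The factors $(-e)^{g_v-1}$ of the vertices and $-e$ of the edges multiply to $(-e)^{g-1}$. By Mumford's formula, $\tilde\om_{g,n}$ is \eqref{vertexforms}.

Lemma \ref{sew} now gives (L) when the points of $I$ are close to $a$. The Laurent coefficients at $z=a$ are analytic in these points, so (L) holds for all $I$. This proves (b).

\subsection{The dilaton equation}

We have
\[
e\Res_a\Phi^0\,d(\partial^d\xi)=-e\Res_ay\,(\partial^d\xi)\,dx .
\]
For $d=0$ this vanishes, because $\xi\,dx$ is holomorphic at $a$. For $d\ge1$, a further integration by parts turns it into $-e\Res_a\xi\,(\partial^{d-1}\xi)\,dx$. For $d=1$ this is $-ec^2=-1$. For $d\ge2$, the function $\partial^{d-1}\xi$ vanishes at the three punctures, so the form has no pole other than $a$ and its residue is zero.

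The residue in (c) therefore inserts $-\psi_{n+1}$ in \eqref{vertexforms}. For $2g-2+n>0$, the dilaton equation
\[
\int_{\Mbar_{g,n+1}}\Lambda_\sigma\,\psi_{n+1}\prod_{i\le n}\psi_i^{d_i}=(2g-2+n)\int_{\Mbar_{g,n}}\Lambda_\sigma\prod_{i\le n}\psi_i^{d_i}
\]
gives (c). For $(0,2)$ both sides of (c) vanish, since $\Mbar_{0,3}$ is a point. For $(0,1)$ the residue vanishes, since $B^0$ has no pole at $a$. \qed

\begin{thebibliography}{99}
\small
\bibitem{ADKMV} M. Aganagic, R. Dijkgraaf, A. Klemm, M. Mari\~no, C. Vafa, {\em Topological strings and integrable hierarchies}, Comm. Math. Phys. 261 (2006).
\bibitem{AKMV} M. Aganagic, A. Klemm, M. Mari\~no, C. Vafa, {\em The topological vertex}, Comm. Math. Phys. 254 (2005).
\bibitem{BEO} G. Borot, B. Eynard, N. Orantin, {\em Abstract loop equations, topological recursion and new applications}, Commun. Number Theory Phys. 9 (2015).
\bibitem{BS} G. Borot, S. Shadrin, {\em Blobbed topological recursion: properties and applications}, arXiv:1502.00981.
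\bibitem{BCMS} V. Bouchard, A. Catuneanu, O. Marchal, P. Su{\l}kowski, {\em The remodeling conjecture and the Faber--Pandharipande formula}, arXiv:1108.2689.
\bibitem{BKMP} V. Bouchard, A. Klemm, M. Mari\~no, S. Pasquetti, {\em Remodeling the B-model}, Comm. Math. Phys. 287 (2009).
\bibitem{CCFZ} J. Chen, L. Chen, B. Fang, Z. Zong, {\em Conifold factorization in topological recursion and Gromov--Witten theory}, arXiv:2610.01557.
\bibitem{Chen} L. Chen, {\em Bouchard--Klemm--Mari\~no--Pasquetti conjecture for $\mathbb C^3$}, arXiv:0910.3739.
\bibitem{DF} D.-E. Diaconescu, B. Florea, {\em Localization and gluing of topological amplitudes}, Comm. Math. Phys. 257 (2005).
\bibitem{DVV} R. Dijkgraaf, H. Verlinde, E. Verlinde, {\em Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity}, Nucl. Phys. B 348 (1991).
\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, {\em Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014).
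\bibitem{Eyn} B. Eynard, {\em Intersection numbers of spectral curves}, arXiv:1104.0176.
\bibitem{EO07} B. Eynard, N. Orantin, {\em Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).
\bibitem{EO15} B. Eynard, N. Orantin, {\em Computation of open Gromov--Witten invariants for toric Calabi--Yau 3-folds by topological recursion, a proof of the BKMP conjecture}, Comm. Math. Phys. 337 (2015), arXiv:1205.1103.
\bibitem{FP} C. Faber, R. Pandharipande, {\em Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000).
\bibitem{FLYZ} B. Fang, C.-C. M. Liu, S. Yu, Z. Zong, {\em All-genus open mirror symmetry for toric Calabi--Yau 3-orbifolds with multiple branes}, arXiv:2609.12955.
\bibitem{FLZ} B. Fang, C.-C. M. Liu, Z. Zong, {\em On the remodeling conjecture for toric Calabi--Yau 3-orbifolds}, J. Amer. Math. Soc. 33 (2020), arXiv:1604.07123.
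\bibitem{Fay} J. Fay, {\em Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.
\bibitem{Giv98} A. Givental, {\em A mirror theorem for toric complete intersections}, Progr. Math. 160 (1998).
\bibitem{Giv01} A. Givental, {\em Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).
\bibitem{GP} T. Graber, R. Pandharipande, {\em Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem{KL} S. Katz, C.-C. M. Liu, {\em Enumerative geometry of stable maps with Lagrangian boundary conditions and multiple covers of the disc}, Adv. Theor. Math. Phys. 5 (2001).
\bibitem{Kon} M. Kontsevich, {\em Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).
\bibitem{KO} I. Kostov, N. Orantin, {\em CFT and topological recursion}, JHEP 11 (2010) 056.
\bibitem{LLLZ} J. Li, C.-C. M. Liu, K. Liu, J. Zhou, {\em A mathematical theory of the topological vertex}, Geom. Topol. 13 (2009).
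\bibitem{Mar} M. Mari\~no, {\em Open string amplitudes and large order behavior in topological string theory}, arXiv:hep-th/0612127.
\bibitem{Mik} G. Mikhalkin, {\em Decomposition into pairs-of-pants for complex algebraic hypersurfaces}, Topology 43 (2004).
\bibitem{Mum} D. Mumford, {\em Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry II, Birkh\"auser, 1983.
\bibitem{PR} M. Passare, H. Rullg\aa rd, {\em Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004).
\bibitem{RS} H. Ruddat, B. Siebert, {\em Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations}, arXiv:1907.03794.
\bibitem{Zhou} J. Zhou, {\em Local mirror symmetry for one-legged topological vertex}, arXiv:0910.4320; {\em Local mirror symmetry for the topological vertex}, arXiv:0911.2343.
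\bibitem{Zhu} S. Zhu, {\em On a proof of the Bouchard--Su{\l}kowski conjecture}, arXiv:1108.2831.
\end{thebibliography}

\end{document}
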